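\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\La{{\Lambda}}
\def\lra{{\longrightarrow}}
\def\Ig{{\mathcal I}_g}
\def\Isg{{\mathcal I}_{g,*}}
\def\Mg{{\mathcal M}_g}
\def\Msg{{\mathcal M}_{g,*}}
\def\bM{{\mathbf M}}
\def\bC{{\mathbf C}}
\newcommand\Sp{\operatorname{Sp}}

\begin{document}

\title[Second homology of Torelli groups]
{The second homology of Torelli groups and the square of the
extended Johnson homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second rational cohomology of the Torelli group is shown to be spanned
by cup products of Johnson classes in {\it every genus at least four}, and
this bound is sharp. The result was known in genus at least six by work of
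Minahan and Putman. In the two remaining genera, the second Betti numbers
are $819$ and $5214$. It follows that every two-dimensional class of the
once-punctured mapping class group with symplectic coefficients is represented
by a contraction of the square of the Morita--Penner cocycle.

The main new tools are a purity theorem for the second cohomology of the
moduli space of curves in genus at least four, and a description by abelian
cycles of the top power of a transvection acting on the homology of the
Torelli group.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a closed oriented surface of genus $g\geq 3$ with a base point $*$.
We write $\Mg$ and $\Msg$ for the mapping class groups of $F$ and of $(F,*)$.
Their actions on $H_1(F;\bZ)$ have image $\Gamma=\Sp(2g,\bZ)$, and the kernels
are the Torelli groups $\Ig$ and $\Isg$. Homology and cohomology have rational
coefficients unless others are displayed. We put $H=H_1(F)$ and identify it
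with its dual by the intersection pairing. The irreducible algebraic
representation of $\Gamma$ attached to a partition
$\lambda=(\lambda_1\geq\cdots\geq\lambda_g\geq 0)$ is denoted $[\lambda]$, and
$|\lambda|=\sum\lambda_i$.

Johnson \cite{Johnson} proved that his homomorphism induces isomorphisms
$$
H_1(\Isg)\cong\La^3H,\qquad H_1(\Ig)\cong U=\La^3H/H=[1^3].
$$
Morita \cite{Morita93} extended it to a crossed homomorphism on the mapping
class group. Morita and Penner \cite{MP} then lifted six times this extension
to a canonical $\La^3H$-valued $1$-cocycle $j$ on the fat graph complex, and
they evaluated $j^2$ on the square and pentagon cells. These cells are the
relations in their infinite presentation of the Torelli group, so one may ask
whether $j^2$ detects all of the second homology.

Hain \cite{Hain97} computed the part which it does detect. For $g\geq3$, the
kernel of the cup product
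\begin{equation}
\La^2H^1(\Ig)\lra H^2(\Ig)
\label{eq:cup}
\end{equation}
is $[2^2]\oplus[0]$. For $g=3$ the map \eqref{eq:cup} is zero, while
$H^2(\mathcal I_3)\neq0$ because the Torelli Lie algebra has cubic relations
\cite{Hain15}. Minahan and Putman \cite{MiPu} proved that $H^2(\Ig)$ is finite
dimensional for $g\geq5$, and, using work of Kupers and Randal-Williams
\cite{KRW}, that \eqref{eq:cup} is onto for $g\geq6$; see also
\cite{Putman26}. Gaifullin \cite{Gai} has since shown that $H_k(\Ig)$ is a
finite-dimensional algebraic representation whenever $k\leq g-2$. His
explicit description of these representations, which also rests on
\cite{KRW}, applies in degree two only for $g\geq12$. Thus $H^2(\Ig)$ had not
been determined for $g=4,5$.

In this paper, we settle these two cases.

\begin{theorem}
For every $g\geq4$, the cup product \eqref{eq:cup} is surjective. Hence
$$
H^2(\Ig)\cong
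\begin{cases}
[2^21^2]\oplus[1^2], & g=4,\\
[2^21^2]\oplus[1^4]\oplus[1^2], & g=5,\\
[2^21^2]\oplus[1^6]\oplus[1^4]\oplus[1^2], & g\geq6.
\end{cases}
$$
In particular, $\dim H^2(\mathcal I_4)=819$ and
$\dim H^2(\mathcal I_5)=5214$.
\label{th:main}
\end{theorem}

For $g\geq6$ we only quote \cite{MiPu}. We should also say plainly what is not
achieved. The larger problems behind \cite{MP} concern finite presentability
and higher finiteness properties of the Torelli groups, and we do not solve
them. In particular, we were unable to extend the finiteness theorem of
\cite{Gai} up to degree $2g-4$. Theorem \ref{th:main} is a rational statement
in degree two.

Homological stability does not reach genus four or five, and our method is
different. We lift a class of the Torelli group to the moduli space $\bM_g$,
show that the lift has pure weight, and deduce that it is tautological from a
theorem of Canning and Larson \cite{CL}. Purity was proved for $g\geq6$ by
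Kabanov \cite{Kabanov}. We follow his approach through intersection cohomology
and remove the one remaining obstruction by means of a formula of Morita for
the square of the Earle class. The theorem of Canning and Larson applies only
to small $|\lambda|$, so we must also bound in advance the representations
that can occur. For this we refine an argument of Gaifullin.

The sections are arranged as follows. The bound on $|\lambda|$ is obtained in
$\S2$ and the purity theorem in $\S3$. In $\S4$, we restrict tautological
classes to the Torelli space. Theorem \ref{th:main} and its consequences for
the cocycle $j$ are proved in $\S5$, and $\S6$ contains concluding remarks.

\section{Transvections and abelian cycles}

We shall use the following result throughout.

\begin{theorem}[Gaifullin \cite{Gai}]
If $k\leq g-2$, then $H_k(\Ig)$ is a finite direct sum of algebraic
representations $[\lambda]$ with $\lambda_1\leq k$.
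\label{th:gai}
\end{theorem}

Let $x\in H_1(F;\bZ)$ be primitive. Let $C_x$ be the complex whose simplices
are the collections of disjoint, nonisotopic simple closed curves in the class
$x$. It is $(g-3)$-connected for $g\geq3$ by \cite{Minahan}\cite{GaiMin}, so
the natural map
\begin{equation}
H_k^{\Ig}(C_x)\lra H_k(\Ig)
\label{eq:onto}
\end{equation}
from equivariant homology is onto for $k\leq g-2$.

The Dehn twists $T_\gamma$ about the vertices of $C_x$ all induce the same
transvection $t=t_x\in\Gamma$. For a $k$-simplex $\sigma$, let
$Z_\sigma\cong\bZ^{k+1}$ be generated by the twists about its vertices. Then
$Z_\sigma\cap\Ig\cong\bZ^k$ is generated by bounding pair maps. The image
$z_\sigma\in H_k(\Ig)$ of its fundamental class, defined up to sign, is the
{\it abelian cycle} of $\sigma$.

Gaifullin obtains the inequality $\lambda_1\leq k$ by showing that
$(t-1)^{k+1}$ annihilates $H_k(\Ig)$. We describe the preceding power.

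\begin{proposition}
For $1\leq k\leq g-2$, the space $(t-1)^kH_k(\Ig)$ is contained in the span of
the cycles $z_\sigma$, where $\sigma$ runs over the $k$-simplices of $C_x$.
\label{prop:top}
\end{proposition}

\begin{proof}
Let $G\subset\Mg$ be the preimage of $\langle t\rangle$, and let $E_*$ be the
homogeneous bar complex of $G$ over $\bQ$. The left side of \eqref{eq:onto} is
the homology of
$$
D=(C_*(C_x)\otimes E_*)_{\Ig},\qquad
d(\sigma\otimes y)=\partial\sigma\otimes y+(-1)^p\sigma\otimes\partial y,
$$
where $p=\dim\sigma$. We have $t(\sigma\otimes y)=\sigma\otimes T_\gamma y$
for any vertex $\gamma$ of $\sigma$.

The prism operator
$$
h_\gamma(g_0,\dots,g_q)=\sum_{i=0}^q(-1)^i
(g_0,\dots,g_i,T_\gamma g_i,\dots,T_\gamma g_q)
$$
satisfies $\partial h_\gamma+h_\gamma\partial=T_\gamma-1$ and
$f h_\gamma=h_{f\gamma}f$ for $f\in G$. An element of $\Ig$ which preserves a
simplex fixes its vertices, since the complementary pieces are distinguished
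by their homology. We may therefore choose a vertex $\gamma(\sigma)$ of each
simplex $\Ig$-equivariantly and define
$h(\sigma\otimes y)=(-1)^p\sigma\otimes h_{\gamma(\sigma)}y$.
The chain map $N=t-1-dh-hd$ is homotopic to $t-1$. It vanishes when $p=0$, and
otherwise
$$
N(\sigma\otimes y)=\sum_{i=0}^p(-1)^{p+i}\,\partial_i\sigma\otimes
\bigl(h_{\gamma(\partial_i\sigma)}-h_{\gamma(\sigma)}\bigr)y .
$$
Thus $N$ lowers $p$ by one.

If $z\in D$ has total degree $k$, then $N^kz$ is a linear combination of terms
$N^k(\sigma\otimes(g_0))$ with $\dim\sigma=k$. Each such term is a cycle,
because its boundary is $N^k(\partial\sigma\otimes(g_0))=0$. Its image in
$(E_*)_{\Ig}$ involves only tuples from the coset $Z_\sigma g_0$. These tuples
span a subcomplex which computes $H_*(Z_\sigma\cap\Ig)$, so the image
represents a multiple of $z_\sigma$. The result follows since \eqref{eq:onto}
is onto.
\end{proof}

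To apply this in genus five, we need a lemma on representations. Let
$H'=W_1\oplus W_2\oplus W_3$ be an orthogonal sum of symplectic spaces of
dimensions $2,2,4$. Write $W_3=L\oplus L'$ with $L,L'$ Lagrangian. Let $\theta$
be the one-parameter subgroup of $\Sp(H')$ with weights $1$ on $L$, $-1$ on
$L'$ and $0$ on $W_1\oplus W_2$.

\begin{lemma}
Let $v$ be a nonzero vector fixed by $\Sp(W_3)$ in the irreducible
representation $[\nu]$ of $\Sp(H')$. Suppose that for $i=1,2$, all
$\theta$-weights of the $\Sp(W_i\oplus W_3)$-module generated by $v$ are at
most $2$. Then $|\nu|\leq4$.
\label{lem:rep}
\end{lemma}

\begin{proof}
Let $S_\nu$ be the Schur functor and $q:S_\nu(H')\to[\nu]$ the equivariant
projection.

We first observe that $q$ is injective on $S_\nu(K)$ for every
four-dimensional subspace $K\subset H'$. If $K$ is Lagrangian, this holds
because $S_\nu(K)$ is irreducible under $\mathrm{GL}(K)$ and contains a highest
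weight vector. The condition is open and $\Sp(H')$-invariant, and over
$\mathbb C$ the closure of every orbit in the Grassmannian contains a
Lagrangian. Hence it holds for all $K$.

Next, $v=q(Z)$ for some $Z\in S_\nu(W_1\oplus W_2)$. Indeed, by the first
fundamental theorem of invariant theory, the $\Sp(W_3)$-invariant tensors are
built from vectors of $W_1\oplus W_2$ and from the symplectic element
$\omega_3$ of $W_3$. The map $q$ kills every tensor containing the symplectic
element $\omega_1+\omega_2+\omega_3$ of $H'$, so $\omega_3$ may be replaced by
$-\omega_1-\omega_2$.

Decompose $Z=\sum Z_d$ according to the degree in $W_1$, and let $d$ be maximal
with $Z_d\neq0$. Choose a linear isomorphism $\phi:W_1\to L$. By Witt's
theorem, some $a\in\Sp(W_1\oplus W_3)$ satisfies $aw=w+\phi(w)$ for all
$w\in W_1$. The component of $av$ of $\theta$-weight $d$ is $q(Z'_d)$, where
$Z'_d\in S_\nu(L\oplus W_2)$ is obtained from $Z_d$ by applying
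$\phi\oplus\mathrm{id}$. This is nonzero by our first observation, so
$d\leq2$. The degree of $Z$ in $W_2$ is at most $2$ for the same reason, and
hence $|\nu|\leq4$.
\end{proof}

\begin{proposition}
Suppose that $[\lambda]$ occurs in $H_2(\Ig)$. If $g=4$, then
$|\lambda|\leq8$. If $g=5$, then $|\lambda|\leq6$.
\label{prop:bound}
\end{proposition}

\begin{proof}
Theorem \ref{th:gai} gives $|\lambda|\leq g\lambda_1\leq2g$, so we may assume
that $g=5$ and $\lambda_1=2$. Choose an equivariant surjection
$r:H_2(\Ig)\to[\lambda]$. Since $(t-1)^2[\lambda]\neq0$, Proposition
\ref{prop:top} provides a $2$-simplex $\sigma$ with $v=r(z_\sigma)\neq0$.

The three curves of $\sigma$ cut $F$ into pieces $F_1,F_2,F_3$, each with two
boundary components. Their genera are positive and add up to four, so we may
take them to be $1,1,2$. Up to sign, $z_\sigma$ is the abelian cycle of $f_1$
and $f_2$, where $f_i$ is the bounding pair map about $\partial F_i$. Choose a
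simple closed curve meeting each curve of $\sigma$ once, with homology class
$y$. This gives
$$
H=\langle x,y\rangle\oplus H',\qquad H'=W_1\oplus W_2\oplus W_3,
$$
where $W_i$ is carried by $F_i$.

A mapping class supported in one of the $F_i$ centralizes $Z_\sigma$ and so
fixes $v$. Such mapping classes realize the integral points of $\Sp(W_3)$.
They also realize $t_x$ and the elements $t_{u+x}t_u^{-1}t_x^{-1}$ for
primitive $u\in W_i$, which generate a Zariski dense subgroup of the unipotent
radical of the stabilizer of $x$. The invariants of this radical in
$[\lambda]$ form the irreducible representation $[\nu]$ of $\Sp(H')$ with
$\nu=(\lambda_2,\dots,\lambda_5)$. Thus $v$ lies in $[\nu]$ and is fixed by
$\Sp(W_3)$.

Now let $S=F_1\cup F_3$, a subsurface of genus three. Remove a disk from
$F_2$, and let $\mathcal I(S)$ be the subgroup of the Torelli group of the
resulting surface consisting of the elements supported in $S$. For subsurfaces
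of genus at least three, Putman \cite{PutmanJ} proved that the Johnson
homomorphism embeds $H_1(\mathcal I(S))$ in $\La^3H$. Every mapping class
supported in $S$ commutes with $f_2$. Forming the abelian cycle with $f_2$
therefore defines a linear map
$$
H_1(\mathcal I(S))\lra H_2(\Ig)
$$
which is equivariant for these mapping classes and sends $f_1$ to
$\pm z_\sigma$. Hence the $\Sp(W_1\oplus W_3)$-module generated by $v$ is a
subquotient of $\La^3H$, and its $\theta$-weights are at most $2$.

The same holds with the indices $1$ and $2$ exchanged. Lemma \ref{lem:rep} now
gives $|\lambda|=2+|\nu|\leq6$.
\end{proof}

The use of linearity in each bounding pair separately is borrowed from Minahan
and Putman \cite{MiPu}.

\section{Purity of the second cohomology of the moduli space}

Let $e\in H^2(\Msg)$ be the Euler class, let $\pi_!$ denote integration along
the fiber of the universal surface bundle, and let
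$e_i=\pi_!(e^{i+1})\in H^{2i}(\Mg)$ be the Mumford--Morita--Miller classes.
Thus $\pi_!(e)=2-2g$. Recall that $e_1\neq0$ for $g\geq3$. Morita
\cite{Morita89a}\cite{Morita89b} proved that $H^1(\Msg;H)$ is one-dimensional
for $g\geq2$, spanned by the Earle class $k$, and that contraction with the
intersection pairing gives
\begin{equation}
k\cdot k=-4g(g-1)e-e_1\in H^2(\Msg).
\label{eq:earle}
\end{equation}

Put $h=g-1$. Regard the mapping class group $\mathcal M_h^1$ of a subsurface of
genus $h$ with one boundary component as a subgroup of $\Mg$. The kernel $P$ of
$\mathcal M_h^1\to\mathcal M_h$ is the {\it handle pushing subgroup}. It lies
in $\Ig$, and it is the fundamental group of the unit tangent bundle of the
closed surface $F_h$ of genus $h$.

\begin{lemma}
If $g\geq4$ and $V$ is an algebraic representation of $\Gamma$, then the
restriction map $H^2(\Mg;V)\to H^2(P;V)$ is zero.
\label{lem:push}
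\end{lemma}

\begin{proof}
The group $\mathcal M_h^1$ is a central extension of $\mathcal M_{h,*}$ by
$\bZ$ with Euler class $\pm e$, and the central subgroup acts trivially on
$V$. Given $\alpha\in H^2(\Mg;V)$, let $\rho\in H^1(\mathcal M_{h,*};V)$ be the
image of $\alpha|_{\mathcal M_h^1}$ in the Gysin sequence. Exactness gives
$e\cup\rho=0$.

Over the subgroup $\pi_1F_h\subset\mathcal M_{h,*}$ the extension restricts to
$P$, and the coefficients $V$ become trivial. Multiplication by $e$ maps
$H^0(F_h;V)$ onto $H^2(F_h;V)$, so the Gysin map $H^2(P;V)\to H^1(F_h;V)$ is
injective. It therefore suffices to show that $\rho$ vanishes on $\pi_1F_h$.

Suppose that it does not. Its restriction is then a nonzero
$\Sp(2h,\bZ)$-equivariant map $H_1(F_h)\to V$, which has an equivariant left
inverse by semisimplicity. Applying this left inverse to $\rho$ gives a nonzero
multiple of the Earle class $k$ in genus $h$. Hence $e\cup k=0$. On the other
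hand, \eqref{eq:earle} yields
$$
\pi_!\bigl(e\,(k\cdot k)\bigr)=-4h(h-1)e_1-(2-2h)e_1=-(2h-2)(2h-1)e_1,
$$
and this is nonzero because $h\geq3$.
\end{proof}

The representation $[\lambda]$ is a summand of $H^{\otimes|\lambda|}$. It
therefore underlies a polarizable variation of Hodge structure of weight
$|\lambda|$ on the moduli stack $\bM_g$, where $H$ is given weight one.

\begin{theorem}
For $g\geq4$ and every $\lambda$, the mixed Hodge structure on
$H^2(\bM_g;[\lambda])$ is pure of weight $|\lambda|+2$.
\label{th:pure}
\end{theorem}

\begin{proof}
Put $V=[\lambda]$, and let $M$ be the moduli space of smooth curves with level
$3$ structure. Pull back to $M$ is injective on cohomology. Let $\overline M$
be the normalization in $M$ of the Satake compactification of the moduli space
of principally polarized abelian varieties with level $3$ structure. It is a
projective variety containing $M$ as an open subset. By Saito \cite{Saito},
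$IH^2(\overline M;V)$ is pure of weight $|\lambda|+2$, and its map to
$H^2(M;V)$ is a morphism of mixed Hodge structures. We shall show that the
image contains the pull back of every $\alpha\in H^2(\bM_g;V)$.

The points of $\overline M-M$ lie over products of Jacobians which either have
at least two factors or have total genus less than $g$. Products of an elliptic
curve with a Jacobian of genus $g-1$ form a locus of dimension $3g-5$. All
other types have dimension at most $3g-6$. We can thus choose a smooth stratum
$Y$ of codimension two, consisting of general products of the first type, such
that $M'=M\cup Y$ is open with complement of codimension at least three.

Deligne's construction of the intersection complex, in the normalization where
it equals $V$ on $M$, truncates in degrees at most $c-1$ along a stratum of
codimension $c$. Consequently $IH^2(\overline M;V)=IH^2(M';V)$. On $M'$ the
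complex is $\tau_{\leq1}Ri_*V$, where $i:M\to M'$ is the inclusion. This gives
an exact sequence
$$
IH^2(\overline M;V)\lra H^2(M;V)\lra H^0(Y;R^2i_*V).
$$

It remains to identify the stalks on the right. The smooth moduli space of
curves of compact type with level $3$ structure maps properly and birationally
onto an open subset of $\overline M$ containing $M'$. The fiber over a point of
$Y$ is a smooth curve $C$ of genus $g-1$. It parametrizes the stable curves
obtained by attaching a fixed elliptic curve at a variable point of $C$. The
boundary divisor is smooth along this fiber, and its normal bundle restricts to
the tangent bundle of $C$. The complement of the divisor in a tubular
neighborhood of the fiber is therefore homotopy equivalent to the unit tangent
bundle of $C$, with monodromy a conjugate of $P$. Thus the stalk is
$H^2(P;V)$, and $\alpha$ vanishes there by Lemma \ref{lem:push}.
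\end{proof}

\section{Tautological classes on the Torelli space}

Let $\bC^n$ be the $n$-fold fiber product of the universal curve over $\bM_g$.
Its {\it tautological algebra} is the subalgebra of $H^*(\bC^n)$ generated by
the classes $e_i$, the Euler classes of the $n$ factors, and the classes of the
diagonals $\Delta_{ab}$. Let $X$ be the Torelli space, which is a $K(\Ig,1)$,
and let $E^n\to X$ be the pull back of $\bC^n$. Write $D\subset H^2(X)$ for the
image of \eqref{eq:cup}. Then
$$
A=H^0(X)\oplus H^1(X)\oplus D\oplus H^{\geq3}(X)
$$
is a subalgebra of $H^*(X)$. It contains every $e_i$, since $e_1$ is pulled
back from $\Gamma$ and so vanishes on $X$.

Put $\epsilon=e/(2-2g)\in H^2(E^1)$, so that $\pi_!(\epsilon)=1$ and
$\pi_!(\epsilon^2)=0$. The first identity shows that $H^*(X)\to H^*(E^1)$ is
injective, so every $v\in H^1(F)$ extends to $E^1$. There is a unique extension
$\tilde v$ with $\pi_!(\epsilon\tilde v)=0$. Choose a basis $v_1,\dots,v_{2g}$
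of $H^1(F)$. By the Leray--Hirsch theorem,
$$
\mathcal B=\{1,\tilde v_1,\dots,\tilde v_{2g},\epsilon\}
$$
is a basis of $H^*(E^1)$ over $H^*(X)$. The products of one element of
$\mathcal B$ from each factor form a basis of $H^*(E^n)$. Let $B_n$ be their
span over $A$.

The next lemma is a low degree case of the contraction formulas of Kawazumi and
Morita \cite{KM}; compare also \cite{PTY}. We give a direct proof.

\begin{lemma}
The pull back to $E^n$ of every tautological class lies in $B_n$.
\label{lem:taut}
\end{lemma}

\begin{proof}
The pairing $\pi_!(bb')$ on $\mathcal B$ has an invertible matrix with entries
in $\bQ$. Indeed, it pairs $1$ with $\epsilon$, it gives $v\cdot w$ on
$\tilde v,\tilde w$, and all other entries vanish. Hence the coordinates of any
class $y\in H^*(E^1)$ are rational linear combinations of the classes
$\pi_!(yb)$ with $b\in\mathcal B$. The analogous statement on $E^2$ shows that
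the diagonal has rational coordinates. So $B_n$ contains all generators of the
tautological algebra, and we need only show that it is closed under
multiplication.

For this it suffices that $\pi_!(bb'b'')\in A$ for all
$b,b',b''\in\mathcal B$. The only such classes of degree two are
$\pi_!(\epsilon^2)=0$ and those of the form
$m(v,w)=\pi_!(\tilde v\tilde w\epsilon)$. Expand
$$
\tilde v\tilde w=m(v,w)+\sum_i\mu_i\tilde v_i+(v\cdot w)\,\epsilon,
\qquad\mu_i\in H^1(X).
$$
The square of the left side is zero since $\tilde v$ has odd degree. Squaring
the right side and applying $\pi_!$, we find
$$
2(v\cdot w)\,m(v,w)=\pm\sum_{i,l}(v_i\cdot v_l)\,\mu_i\mu_l\in D.
$$
Thus $m(v,w)\in D$ whenever $v\cdot w\neq0$, and so for all $v,w$ by
bilinearity.
\end{proof}

Canning and Larson \cite{CL} proved that the moduli space $\bM_{g,m}$ of curves
with $m$ distinct marked points has the Chow--K\"unneth generation property and
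a tautological Chow ring when $g=4$, $m\leq11$, and when $g=5$, $m\leq7$. They
also proved that this property makes the cycle class map onto the lowest weight
part of the cohomology. In these ranges, therefore, $W_dH^d(\bM_{g,m})$
consists of tautological classes for all $d$.

\begin{proposition}
Suppose that $g=4$ and $|\lambda|\leq11$, or that $g=5$ and $|\lambda|\leq7$.
Then the restriction to $\Ig$ of any $\alpha\in H^2(\Mg;[\lambda])$ lies in
$D\otimes[\lambda]$.
\label{prop:taut}
\end{proposition}

\begin{proof}
Put $n=|\lambda|$. For $m\leq n$, the space $\bM_{g,m}$ is the complement in
$\bC^m$ of the diagonals, each of which is a copy of $\bC^{m-1}$. The lowest
weight part of the localization sequence gives an exact sequence
$$
\bigoplus_{a<b}W_{d-2}H^{d-2}(\Delta_{ab})\lra W_dH^d(\bC^m)\lra
W_dH^d(\bM_{g,m})\lra0 .
$$
Push forward from a diagonal preserves tautological classes. By induction on
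$m$, the whole of $W_dH^d(\bC^n)$ is tautological.

The Leray spectral sequence of $\bC^n\to\bM_g$ degenerates and is compatible
with mixed Hodge structures \cite{Saito}. Write $L^\bullet$ for the Leray
filtration. Since $[\lambda]$ is a summand of
$H^{\otimes n}\subset H^n(F^n)$, we may regard $\alpha$ as an element of
$$
H^2(\bM_g;H^n(F^n))=\mathrm{Gr}_L^2H^{n+2}(\bC^n).
$$
It has weight $n+2$ by Theorem \ref{th:pure}. By strictness, it lifts to a
class in $L^2\cap W_{n+2}$, which must be tautological. By Lemma
\ref{lem:taut}, the pull back of this class to $E^n$ lies in $L^2\cap B_n$. Its
image in $\mathrm{Gr}_L^2H^{n+2}(E^n)=H^2(X)\otimes H^n(F^n)$ therefore lies in
$D\otimes H^n(F^n)$. This image is the restriction of $\alpha$.
\end{proof}

\section{The second cohomology of the classical Torelli group}

We shall use Borel's theorem \cite{Borel} in the explicit range of
\cite{Tshishiku}. Let $g\geq4$, let $\Gamma'\subset\Gamma$ have finite index,
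and let $p\leq3$. Then $H^p(\Gamma';[\lambda])=0$ for $\lambda\neq0$, while
$H^p(\Gamma')$ is $\bQ$ for $p=0,2$ and is zero for $p=1,3$. A generator of
$H^2(\Gamma)$ pulls back to a nonzero multiple of $e_1$.

\begin{lemma}
For $g=4,5$ and any $V=[\lambda]$, the restriction map
$$
H^2(\Mg;V)\lra\bigl(H^2(\Ig)\otimes V\bigr)^\Gamma
$$
is surjective.
\label{lem:lift}
\end{lemma}

\begin{proof}
In the Hochschild--Serre spectral sequence, the obstructions lie in
$E_2^{2,1}=H^2(\Gamma;U\otimes V)$ and in a quotient of
$E_2^{3,0}=H^3(\Gamma;V)=0$. The first group vanishes unless $V=U$. In that
case it is one-dimensional, spanned by the leading term of $e_1\cup\mu$, where
$\mu\in H^1(\Mg;U)$ is the extended Johnson class. If the differential into
$E_2^{2,1}$ were nonzero, then $e_1\cup\mu$ would vanish, because
$E_2^{3,0}=0$.

Now the invariant contraction of $\mu\cup\mu$ is a nonzero multiple of $e_1$
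\cite{Morita96}\cite{HainReed}, so we would obtain $e_1^2=0$. But Faber
\cite{Faber} showed for $g=4,5$ that $e_1^{g-2}\neq0$. His proof pairs this
class with the product of the top two Chern classes of the Hodge bundle, and so
it applies in cohomology as well as in the Chow ring. This is a contradiction.
\end{proof}

\noindent
{\it Proof of Theorem \ref{th:main}}.
By \cite{MiPu} we may assume that $g=4$ or $5$. By Theorem \ref{th:gai},
$H^2(\Ig)$ is a semisimple algebraic representation, isomorphic to $H_2(\Ig)$.
If $D\neq H^2(\Ig)$, choose an irreducible subrepresentation $[\lambda]$ not
contained in $D$. Its inclusion is an invariant element of
$H^2(\Ig)\otimes[\lambda]$ which does not lie in $D\otimes[\lambda]$. This
element extends to $\Mg$ by Lemma \ref{lem:lift}. Proposition \ref{prop:bound}
places $\lambda$ in the range of Proposition \ref{prop:taut}, and we have a
contradiction.

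Thus $H^2(\Ig)\cong\La^2U/([2^2]\oplus[0])$, and the stated decompositions are
those of Hain \cite{Hain97}. For $g=4$ we have $\dim U=48$ and
$\dim[2^2]=308$, while for $g=5$ we have $\dim U=110$ and $\dim[2^2]=780$. The
Betti numbers are therefore
$$
\binom{48}{2}-308-1=819,\qquad\binom{110}{2}-780-1=5214 .
$$
This finishes the proof.
\qed

\vskip .2in

Our first consequence applies, in particular, to the subgroups of level $N$.

\begin{corollary}
Let $g\geq4$, and let $G\subset\Mg$ be a subgroup of finite index containing
$\Ig$. Then $H^2(G;[\lambda])$ is one-dimensional if $[\lambda]$ is trivial or
appears in Theorem \ref{th:main}, and it is zero otherwise.
\end{corollary}

\begin{proof}
Let $\Gamma'$ be the image of $G$. Borel's theorem and the Hochschild--Serre
spectral sequence give an exact sequence
$$
0\lra H^2(\Gamma';[\lambda])\lra H^2(G;[\lambda])\lra
\bigl(H^2(\Ig)\otimes[\lambda]\bigr)^{\Gamma'} .
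$$
By Theorem \ref{th:main} and Zariski density, every element of the last group
is the restriction of the image of $\mu\cup\mu$ under an equivariant map
$\La^2U\to[\lambda]$. Hence the last arrow is onto.
\end{proof}

We finally return to the fat graph complex. Recall from \cite{MP} that $[j]$
restricts on $\Isg$ to six times the Johnson homomorphism. Recall also that two
invariant contractions of $j^2$ represent $36$ times the classes
\begin{equation}
-4g(g-1)e-e_1\qquad\text{and}\qquad 6ge-e_1 .
\label{eq:two}
\end{equation}

\begin{corollary}
Let $g\geq4$. Then $H^2(\Isg)$ is spanned by cup products of classes of degree
one. Moreover, for every algebraic representation $V$, each class in
$H^2(\Msg;V)$ is represented by a cocycle $C(j^2)$, where
$C:\La^2\La^3H\to V$ is an equivariant linear map.
\end{corollary}

\begin{proof}
The space $E^1$ is a $K(\Isg,1)$, and the basis $\mathcal B$ gives
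$$
H^2(\Isg)=H^2(\Ig)\oplus\bigoplus_iH^1(\Ig)\,\tilde v_i\oplus\bQ e .
$$
The first summand consists of products by Theorem \ref{th:main}. So does the
last, since \eqref{eq:two} shows that $e$ and $e_1$ are both contractions of
$j^2$. This proves the first assertion.

Given $\alpha\in H^2(\Msg;V)$, semisimplicity now provides $C$ such that
$\alpha-[C(j^2)]$ vanishes on $\Isg$. Since $H^1(\Gamma;\La^3H\otimes V)=0$,
this difference comes from $H^2(\Gamma;V)$. It therefore lies in
$e_1\otimes V^\Gamma$, and it can be absorbed into $C$ by \eqref{eq:two}.
\end{proof}

Thus, for $g\geq4$, the square and pentagon formulas of \cite{MP} give explicit
representatives for {\it all} of the second cohomology of $\Msg$ with
symplectic coefficients.

\section{Concluding remarks}

The difference between genus three and genus four is visible in Lemma
\ref{lem:push}. The obstruction to purity is a class on the handle pushing
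subgroup, and it is excluded by the nonvanishing of $e_1$ in genus $g-1$. This
class vanishes rationally in genus two, so the argument breaks down for $g=3$,
as it must. Gaifullin \cite{Gai3} has proved that $H_2(\mathcal I_3;\bZ)$ is
finitely generated, but our method says nothing about its structure.

It is natural to ask whether $H^k(\Ig)$ consists of tautological classes
throughout the range $k\leq g-2$ of Theorem \ref{th:gai}. Proposition
\ref{prop:top} holds in this entire range, and it shows that the constituents
of $H_k(\Ig)$ with $\lambda_1=k$ lie in the $\Gamma$-span of abelian cycles of
bounding pair maps. The rest of our proof does not extend as it stands. Further
boundary strata contribute to the weights when $k\geq3$, and the theorem of
Canning and Larson is available only for small genus and few marked points.

Finally, $H_k(\Ig;\bZ)$ is infinitely generated for $2g-3\leq k\leq3g-5$
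\cite{BBM}\cite{GaiInf}. The present paper does not narrow the gap between this
range and that of Theorem \ref{th:gai}.

\end{document}
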